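\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\suc}{\mathrm{succ}}

\title{Solving Infinite Games over Countable Well-Ordered Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"utsch and Thomas proved a B\"uchi--Landweber Theorem for games in the Baire space that are specified by parity automata with transitions MSO-definable in $(\NN,\suc)$. Drucker and Rabinovich extended it to the ordinals below $\omega^\omega$ with unary predicates. We prove it for every countable structure with an MSO-definable well-order, in particular for every expansion of $(\NN,\suc)$ by arbitrary relations. The winner has a winning strategy realized by an MSO-transducer. The formulas of this transducer can be computed without knowledge of the structure, and the winner can be computed exactly when the MSO-theory of the structure is decidable. The core of the proof is a single formula, for each number of colors, that defines a memoryless winning strategy in all countable well-ordered parity games. The theorem also holds for all ordinals with unary predicates, but it fails for some uncountable well-ordered structure.
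\end{abstract}

\noindent\textbf{Keywords:} infinite games, Church's synthesis problem, automata over infinite alphabets, transducers, monadic second-order logic, definable strategies

\section{Introduction}

To solve an infinite game means to find the winner and to describe a winning strategy. For regular winning conditions over a finite alphabet, both tasks are settled by the B\"uchi--Landweber Theorem~\cite{BL69}. Over infinite arenas the two tasks differ in nature. The winning region of a parity game is always definable in monadic second-order logic (MSO-logic). A memoryless strategy, however, is a binary relation. When the out-degree is unbounded, MSO-logic cannot in general quantify over strategies, and where it can, it may be unable to single one out.

Br\"utsch and Thomas~\cite{BT22} solved both tasks for games in the Baire space given by deterministic parity automata that store one natural number and whose transitions are MSO-definable in $(\NN,\suc)$. Their proof goes through pushdown games and regular trees. The strongest extension known to us is due to Drucker and Rabinovich~\cite{DR25}, who pose the problem for a general structure $\CM$. They obtain definable winning strategies when $\CM$ is an ordinal below $\omega^\omega$ with unary predicates, or a full $k$-ary tree with unary predicates that has the \emph{selection property} (every satisfiable formula has a definable solution). For games of bounded degree they cover all structures with the selection property. Selection is used in all these results, and it fails for the ordinal $\omega^\omega$~\cite{RS08}. For unbounded degree their proofs also use the composition method for chains and trees, which does not allow additional binary relations.

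The purpose of this paper is to show that over a countable well-order none of these restrictions is needed. The theorem of~\cite{BT22} holds for \emph{every countable structure in which a well-order is MSO-definable}. Thus in the Baire space the transitions may refer to arbitrary relations on $\NN$, and $\NN$ may be replaced by any countable ordinal, again with arbitrary relations. Moreover, the transducers that we construct do not depend on the structure. It is natural to ask whether a well-order alone suffices. We show that it does not: there is an uncountable counterexample. For ordinals with unary predicates only, we remove the bound $\omega^\omega$ altogether. The results of~\cite{DR25} on trees are not subsumed, since the binary tree has no definable well-order~\cite{GS83,CLNW10}.

As in~\cite{BT22}, we first fix the automata and their games (``behavior'') and then construct winning strategies (``synthesis''). Basic knowledge of MSO-logic and parity games is assumed; see, e.g.,~\cite{Tho97}.

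\section{Behavior}

\subsection{$\CM$-MSO-automata}

We use the model of~\cite{BT22} with $(\NN,\suc)$ replaced by a structure $\CM$ with universe $M$. We fix a finite signature and an MSO-formula $x<y$, and we call $\CM$ \emph{well-ordered} if this formula defines a well-order of $M$. The least element is denoted by $0$. The set $M$ serves both as alphabet and as set of memory contents.

A \emph{parity $\CM$-MSO-automaton} is a tuple
\[
 \CA=(Q,q_0,(\varphi_{pq}(x,z,y))_{p,q\in Q},c)
\]
with a finite set $Q$ of states, $q_0\in Q$, MSO-formulas $\varphi_{pq}$, and a coloring $c\colon Q\to\{0,\dots,d\}$. Its configurations are the pairs in $Q\times M$, the initial one being $(q_0,0)$. On the letter $m$ it can pass from $(p,i)$ to $(q,j)$ if $\CM\models\varphi_{pq}[i,m,j]$. It is \emph{deterministic} if there is always exactly one such $(q,j)$. Then $L_\CA\subseteq M^\omega$ consists of the words on whose run the highest color seen infinitely often is even.

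An \emph{$\CM$-MSO-transducer} has deterministic transitions of the same kind. In place of the coloring it has formulas $\psi_q(x,z)$ that assign to each configuration $(q,i)$ exactly one output letter.

For $\CM=(\NN,\suc)$ these are the $\NN$-MSO-automata and $\NN$-MSO-transducers of~\cite{BT22}. Every expansion of $(\NN,\suc)$ is well-ordered in our sense. Examples of well-ordered structures with a decidable MSO-theory are all countable ordinals~\cite{BS73} and the expansion of $(\NN,\suc)$ by the function that erases the lowest binary digit $1$ of a number~\cite{MP00}.

\subsection{Infinite games and the synthesis problem}

In the game $\Gamma(L_\CA)$, Players I and II take turns in naming elements of $M$, with Player~I moving first. Player~II wins if the resulting $\omega$-word is in $L_\CA$. A transducer \emph{realizes} a strategy of a player by reading the letters of the opponent and answering each with the output of the configuration reached. A transducer for Player~I opens the play with the output of its initial configuration. The synthesis problem asks for the winner and for a transducer realizing a winning strategy.

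Plays have length $\omega$ also when $\CM$ is a larger ordinal. Games of transfinite length, for which definability of strategies fails from $\omega^\omega$ on~\cite{Rab09}, are a different subject.

\section{Synthesis}

\subsection{Main result and proof strategy}

\begin{theorem}\label{main}
From a parity MSO-automaton $\CA$ one can compute an MSO-sentence $\mathrm{win}_\CA$ and MSO-transducers $\CC_\I$ and $\CC_\II$ such that the following holds in every countable well-ordered structure $\CM$ over which $\CA$ is deterministic. If $\CM\models\mathrm{win}_\CA$, then $\CC_\II$ realizes a winning strategy for Player~II in $\Gamma(L_\CA)$. Otherwise $\CC_\I$ realizes a winning strategy for Player~I.

For a fixed such $\CM$, the winner can be computed from $\CA$ if and only if the MSO-theory of $\CM$ is decidable.
\end{theorem}

We derive this from a result on parity games, which we state separately.

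\begin{theorem}\label{parity}
For each $d$ one can compute an MSO-formula $\chi_d(x,y)$ that defines, in every countable well-ordered game graph with colors in $\{0,\dots,d\}$, a memoryless strategy with which Player~II wins from every vertex of her winning region.
\end{theorem}

The role of countability is described by the next result.

\begin{theorem}\label{uncountable}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{main} also holds for the class of all ordinals, of any cardinality, expanded by unary predicates.
\item There are a well-ordered structure $\CM$ of cardinality $\beth_\omega$ and a deterministic parity $\CM$-MSO-automaton $\CA$ such that Player~II wins $\Gamma(L_\CA)$ but no $\CM$-MSO-transducer realizes a winning strategy for her.
\end{enumerate}
\end{theorem}

Theorem~\ref{parity} is proved by the usual induction on the number of colors (cf.~\cite{Zie98}). If the highest color is odd, the winning region is a least fixed point, and Player~II has to descend through the stages of its construction. The usual stages cannot be compared in MSO-logic, since this would include comparing the lengths of two paths. We therefore use a faster iteration, which adds in one step everything that can be won inside a proper initial segment of the well-order. We call its stages \emph{levels}.

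Every level except a last one turns out to contain a connected set that is unbounded in the well-order. Such a set offers infinitely many places at which information can be stored in set parameters. So a game with many levels provides the means to code their order. Sections~\ref{s:coding} and~\ref{s:blocking} develop this coding without reference to games. In Section~\ref{s:levels} we apply it and then eliminate the parameters. No selection is needed for this, because the correctness of a choice of parameters is expressible and all correct choices define the same relation. In Section~\ref{s:strategy} the strategy within a level is obtained by recursion on the initial segment, and the recursion is expressed by one formula. The last two subsections prove Theorems~\ref{main} and~\ref{uncountable}.

\subsection{Some preliminaries}

\subsubsection{MSO-logic}

All definability statements below are uniform and effective. An object is \emph{definable} from certain data if it is defined by an MSO-formula that does not depend on the structure and can be computed from formulas for the data. It is \emph{p-definable} if this formula may contain additional free set variables, called \emph{parameters}, and is correct for a suitable value of them. Thus every set of elements is p-definable, and so is every map into a fixed finite set. A family $(S_i)$ of sets indexed by elements is identified with the relation $u\in S_i$.

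We use freely that MSO-logic can express connectivity, well-foundedness of a definable relation, and the least fixed point of a definable monotone operator on sets. In a well-order it can also express finiteness.

\subsubsection{Games over graphs}

A \emph{game graph} is a tuple $(V_1,V_2,E,c)$ with vertex set $V=V_1\mathbin{\dot\cup}V_2$ and coloring $c\colon V\to\{0,\dots,d\}$. Player~I moves at $V_1$ and Player~II at $V_2$. A player who cannot move loses, and infinite plays are judged by the parity condition. A \emph{well-ordered game graph} is the structure $(V,V_1,V_2,E,C_0,\dots,C_d,<)$, where $C_i=c^{-1}(i)$ and $<$ is a well-order of $V$. We need two known results, valid for graphs of any cardinality and degree.

\begin{theorem}[\cite{EJ91,Wal02}]\label{known}
The two winning regions of a parity game partition $V$, and each player has one memoryless strategy that wins from all vertices of his or her region. The regions are defined by MSO-formulas that can be computed from $d$ alone.
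\end{theorem}

For $A,X\subseteq V$, the \emph{game $(A,X)$} is the parity game in which a play is stopped at its first vertex outside $A\setminus X$. Player~II wins a stopped play if and only if this vertex is in $X$. This is a parity game on the same vertex set: turn the stopping vertices into dead ends of color $0$, owned by the respective loser. So the winning region $W(A,X)$ of Player~II is definable from $A$ and $X$. It is monotone in both arguments, and
\[
 X\subseteq W(A,X)\subseteq A\cup X,\qquad W(A,W(A,X))=W(A,X).
\]

We say that $X$ is \emph{supported by} $Y$ if $Y\subseteq X$ and $W(X,Y)=X$. In that case all successors of a vertex in $V_1\cap(X\setminus Y)$ lie in $X$, and $X\subseteq W(A,Y)$ whenever $X\setminus Y\subseteq A$. The set $W(A,Y)$ is supported by $Y$, because a winning strategy stays in the winning region. Support is transitive, and a nonempty union of sets supported by $Y$ is supported by $Y$.

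Let $\Pre(X)$ consist of the vertices in $V_2$ with some successor in $X$ and the vertices in $V_1$ with all successors in $X$. For odd $d$ we put
\[
 F_A(X)=W\bigl(A\setminus C_d,\ X\cup(A\cap\Pre(X))\bigr).
\]
This set is monotone in $A$ and $X$, contained in $A\cup X$, and supported by $X$.

\begin{lemma}\label{fix}
Let $d$ be odd. If $F_A(X)=X$, then $W(A,X)=X$.
\end{lemma}

\begin{proof}
We have $A\cap\Pre(X)\subseteq X$ and $W(A\setminus C_d,X)=X$. From a vertex outside $X$, Player~I uses a memoryless winning strategy of the game $(A\setminus C_d,X)$. A vertex of $(A\cap C_d)\setminus X$ is not in $\Pre(X)$, so there too he can keep the play outside $X$. An infinite play within $A$ either sees the color $d$ infinitely often or eventually follows his winning strategy. He wins in both cases.
\end{proof}

\subsection{Coding relations by set parameters}\label{s:coding}

Our first tool says that arbitrary relations can be coded between sets that differ at unboundedly many heights. The idea of repeating a code infinitely often goes back to Elgot and Rabin~\cite{ER66}, who used a function with infinite preimages to code finite relations over $(\NN,\suc)$.

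\begin{lemma}\label{coding}
Let $(V,<)$ be a countable well-order and let $T\subseteq V$ have order type $\omega$. Let $H,N\subseteq V$, and suppose that a map $h\colon H\to T$ and a family $(S_i)_{i\in N}$ of subsets of $H$ are p-definable. Write $i\approx j$ if $h$ takes only finitely many values on $S_i\mathbin{\triangle}S_j$.
\begin{enumerate}[label=(\alph*)]
\item There is a p-definable map $\iota\colon N\to T$ such that $\iota(i)=\iota(j)$ iff $i\approx j$.
\item Every $\approx$-invariant binary relation on $N$ is p-definable, by a formula independent of the relation.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\approx$ is p-definable, so it suffices to work on the set $J$ of least elements of its classes. We may assume $J\ne\emptyset$. Enumerate $J$ as a finite or infinite sequence $j_0,j_1,\dots$. Cut $T$ into consecutive nonempty finite intervals $T_0,T_1,\dots$, so long that the sets $S_{j_k}$ with $k\le n$ have pairwise different intersections with the \emph{window} $H_n=h^{-1}(T_n)$. Any finitely many of the sets $S_j$, $j\in J$, are then distinguished by all but finitely many windows. We represent $H_n$ by $\min T_n$ and take the set of these minima as a parameter.

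Let $J_0$ be the set of elements of $J$ that have finitely many $<$-predecessors in $J$. Given a set $P$, say that $H_n$ \emph{$P$-names} $j$ if $j$ is the $<$-least element of $J_0$ with $S_j\cap H_n=P\cap H_n$. For each $j\in J_0$, all but finitely many windows can be made to $P$-name $j$, namely by putting $P\cap H_n=S_j\cap H_n$. As the windows are disjoint, we can choose $P$ so that every $j\in J_0$ is $P$-named by infinitely many of them.

Fix a bijection $e\colon J\to J_0$. Choose $P'$ such that $P'\cap H_n=S_j\cap H_n$ whenever $H_n$ $P$-names $e(j)$. Then $j$ is the only element of $J$ whose set agrees with $P'$ on all the infinitely many windows that $P$-name $e(j)$. Hence $e$ is p-definable.

For (a), let $\iota(j)=\min T_n$, where $H_n$ is the first window that $P$-names $e(j)$. For (b), give each of the countably many related pairs $(j,j')\in J^2$ a sufficiently late window of its own. Choose $P_1,P_2$ so that this window $P_1$-names $e(j)$ and $P_2$-names $e(j')$. One more parameter marks the windows used.
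\end{proof}

\subsection{Building a blocking set}\label{s:blocking}

A \emph{graded graph} is a directed graph $(U,D)$ without loops together with a map $\ell$ from $U$ to the ordinals such that $\ell(u)\ge\ell(v)$ for all $(u,v)\in D$. We call $\ell(u)$ the level of $u$. Formulas may refer to $U$ and $D$, but not to $\ell$. The words \emph{adjacent}, \emph{neighbor}, \emph{connected}, \emph{path} and \emph{ray} (one-way infinite path) refer to the underlying undirected graph. A set is \emph{flat} if $\ell$ is constant on it. Two flat sets are \emph{separated} if they have different levels, or are disjoint and not adjacent.

We first show that flat paths can be told apart, whatever edges there are between different levels.

\begin{lemma}\label{paths}
Let $\mathcal P$ be a family of pairwise separated flat sets in a graded graph, each inducing a finite path (possibly a single vertex) or a ray. Then the relation ``$u$ and $v$ lie in the same member of $\mathcal P$'' is p-definable.
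\end{lemma}

\begin{proof}
We work in the subgraph induced by $\bigcup\mathcal P$. Parameters give this set and, for each vertex $u$, the numbers $d^+(u),d^-(u)\le2$ of its out-neighbors and in-neighbors in its own member. Call a set $K$ \emph{admissible} if it is nonempty and connected and every $u\in K$ has exactly $d^+(u)$ out-neighbors and $d^-(u)$ in-neighbors in $K$. This is expressible, and all members are admissible. Call a set \emph{closed} if it is a union of members and contains all out-neighbors of its vertices. We show that closedness is expressible too.

For a set $S$ consider the monotone operator
\[
 f_S(X)=X\cup\bigcup\{K\subseteq S\mid K\text{ is admissible and all its out-neighbors lie in }K\cup X\}.
\]
Let $X$ be closed, and let $K\not\subseteq X$ occur in this union. If $u\in K\setminus X$, then the member containing $u$ is disjoint from $X$. So the $d^+(u)$ out-neighbors of $u$ in that member lie in $K\setminus X$, and by admissibility $u$ has no other out-neighbor in $K$. In particular no edge leads from $K\setminus X$ to $K\cap X$. No edge leads the other way, since $X$ is closed. As $K$ is connected, $K\cap X=\emptyset$. It follows that every edge within $K$ stays inside a member, so $K$ is contained in one member. By the degree conditions it is the whole member. Thus $f_S(X)$ is closed.

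Unions of closed sets are closed, so the least fixed point of $f_S$ is a closed subset of $S$. If $S$ is closed, induction on the level shows that every member contained in $S$ is contained in this fixed point, since edges leaving a member lead to lower levels. Hence $S$ is closed iff it equals the least fixed point of $f_S$.

Finally, two vertices lie in the same member iff they belong to the same closed sets. Indeed, if $K\ne K'$ are members with $\ell(K)\le\ell(K')$, then the union of $K$ and all members of level below $\ell(K)$ is closed and misses $K'$.
\end{proof}

We identify an ordinal with the set of its predecessors. A subset of a limit ordinal $\lambda$ is \emph{bounded} if it is contained in some $\beta<\lambda$.

\begin{proposition}\label{blocking}
Let $\lambda$ be a countable limit ordinal and $(U,D,\ell)$ a graded graph with $U\subseteq\lambda$. There is a set $Z\subseteq U$ such that
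\begin{enumerate}[label=(\alph*)]
\item $Z$ meets every unbounded connected flat set, and
\item the relation $\ell(z)\le\ell(z')$ on $Z$ is p-definable in $(\lambda,<,U,D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an unbounded set $T\subseteq\lambda$ of order type $\omega$ as a parameter. Let $h_0(v)$ be the least $t\in T$ with $t\ge v$.

\medskip\noindent\emph{Step 1: Skeletons.}
We use a variant, for induced subgraphs, of the star--comb lemma (see~\cite[Section~8.2]{Die17}). Let $K$ be an unbounded connected flat set. We build finite connected sets $K_0\subseteq K_1\subseteq\dots\subseteq K$, starting with a singleton. Given $K_n$, choose $t_n\in K$ such that $h_0(t_n)$ exceeds all values of $h_0$ on $K_n$. Take a shortest path within $K$ from $K_n$ to $t_n$ and delete its first vertex. Call the remaining path $\pi_n$ a \emph{leg}, and put $K_{n+1}=K_n\cup\pi_n$. The first vertex $m_n$ of $\pi_n$ is its \emph{head}. The rest, possibly empty, is its \emph{tail}. Since the path was shortest, it is induced, and
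\begin{equation}\label{e:tail}
 \text{no vertex of the tail of $\pi_n$ is adjacent to $K_n$.}
\end{equation}

The graph induced by $\bigcup_nK_n$ is infinite and connected. It has a vertex of infinite degree or, by K\"onig's Lemma applied to a breadth-first search tree, an induced ray. Fix such a vertex or ray and call it the \emph{hub}. In both cases infinitely many legs contain a neighbor of a hub vertex. Discard all other legs. The union of the hub and the remaining legs is a \emph{skeleton}. The hub may overlap the legs.

Choose a maximal family of pairwise separated skeletons. From now on, hubs, legs, heads and tails are those of this family. Let $Z$ consist of the vertices of these skeletons and of all vertices adjacent to a skeleton of their own level. An unbounded connected flat set that misses $Z$ would contain a further skeleton, separated from all chosen ones. This proves~(a).

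We mark the hub vertices, the heads, the tail vertices and the end points $t_n$ by parameters. Lemma~\ref{paths} applies to the family of hubs and, by~\eqref{e:tail}, to the family of nonempty tails. So the relations ``same hub'' and ``same tail'' are p-definable.

\medskip\noindent\emph{Step 2: Heights on the legs.}
Let $L$ be the union of all legs. We construct a p-definable map $h\colon L\to T$ that is finite-to-one on the union of the legs of each single skeleton.

On the tail of $\pi_n$ let $h$ have the value $h_0(t_n)$. If the tail is empty, then $m_n=t_n$, and we put $h(m_n)=h_0(t_n)$. These values increase strictly with $n$. It remains to treat the set $N$ of heads with nonempty tail.

For $m\in N$ let $S_m$ be the set of all neighbors of $m$ in the union $H$ of all tails. Apply Lemma~\ref{coding}(a) to this family and the map $h$ on $H$, obtaining $\iota\colon N\to T$. Let $m^*$ be the least element of $N$ with $m^*\approx m$. Define $h(m)$ as the least $t\in T$ such that $t\ge\iota(m)$ and the sets $S_m$ and $S_{m^*}$ agree on all $u\in H$ with $h(u)>t$.

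Suppose that infinitely many heads $m_n\in N$ of one skeleton have the same value $t$. Infinitely many of them have the same value under $\iota$, and hence the same $m^*$. Choose two of these, $m_n$ and $m_{n'}$, with $n<n'$ and $h_0(t_{n'})>t$. The first vertex $u$ of the tail of $\pi_{n'}$ satisfies $h(u)>t$. It is adjacent to $m_{n'}$, but by~\eqref{e:tail} not to $m_n$. This is impossible, since both $S_{m_n}$ and $S_{m_{n'}}$ agree with $S_{m^*}$ on $u$. So $h$ is as required.

\medskip\noindent\emph{Step 3: Comparing hubs.}
Call a hub \emph{positive} if it has infinitely many out-neighbors on its own legs. Otherwise it has infinitely many in-neighbors there, and we call it \emph{negative}. A parameter records the signs. For a vertex $v$ of a positive hub, let $R_v$ be the set of all out-neighbors in $L$ of vertices of that hub. For a negative hub take in-neighbors instead. We apply Lemma~\ref{coding} to the family $(R_v)$ and the map $h$ on $L$.

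Let $v,v'$ lie in positive hubs, with $v\approx v'$. By Step~2, $h$ takes infinitely many values on the elements of $R_v$ of level $\ell(v)$. So one of these elements belongs to $R_{v'}$. All elements of $R_{v'}$ have level at most $\ell(v')$. Hence $\ell(v)\le\ell(v')$, and equality follows by symmetry. For negative hubs the same argument applies with the inequalities reversed.

Thus the level of a hub vertex is determined by its sign and its $\approx$-class. Lemma~\ref{coding}(b), applied once for each of the four pairs of signs, shows that the comparison of levels is p-definable on the hubs.

\medskip\noindent\emph{Step 4: From the hubs to $Z$.}
Suppose that the comparison of levels is p-definable on $X$, and that every $v\in X'$ has a neighbor of its own level in $X$. If this is an out-neighbor, then $\ell(v)$ is the greatest level of an out-neighbor of $v$ in $X$. If it is an in-neighbor, then $\ell(v)$ is the least level of an in-neighbor of $v$ in $X$. With a parameter telling which case applies, the comparison becomes p-definable on $X\cup X'$.

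By this rule we pass from the hubs to their neighbors on their own legs, and then from the heads reached in this way to the first vertices of their tails. Now a vertex of every nonempty tail is covered, and the relation ``same tail'' extends the comparison to all tails. Two further applications of the rule cover the remaining heads and then all of $Z$. This proves~(b).
\end{proof}

\subsection{Defining the levels of a game}\label{s:levels}

Fix an odd $d$ and a countable well-ordered game graph with colors in $\{0,\dots,d\}$. We identify $(V,<)$ with an ordinal. A \emph{task} is a pair $(\lambda,Y)$ of an initial segment $\lambda\le V$ and a set $Y\subseteq V\setminus\lambda$. Given a task, we write $F$ for $F_\lambda$ and put
\[
 B(X)=X\cup\bigcup_{\beta<\lambda}W(\beta,X).
\]
Like $F$, this operator is definable and monotone, and $B(X)\subseteq\lambda\cup X$ is supported by $X$. Define
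\[
 Y_0=Y,\qquad Y_{\xi+1}=BFB(Y_\xi),\qquad Y_\xi=\bigcup_{\eta<\xi}Y_\eta\quad\text{for limits }\xi.
\]
Each $Y_\xi$ is contained in $\lambda\cup Y$ and supported by $Y$, so it is contained in $W(\lambda,Y)$. The sequence increases until it reaches a common fixed point of $B$ and $F$. By Lemma~\ref{fix}, this is $W(\lambda,Y)$.

Let $U=W(\lambda,Y)\setminus Y$. The \emph{level} $\ell(v)$ of $v\in U$ is the ordinal $\xi$ with $v\in Y_{\xi+1}\setminus Y_\xi$. A level $\xi$ is \emph{final} if $Y_{\xi+1}=W(\lambda,Y)$. Connectivity refers to $E$ with directions ignored.

\begin{lemma}\label{successor}
If $\lambda=\mu+1$, then $Y_1=W(\lambda,Y)$.
\end{lemma}

\begin{proof}
Here $B(X)=W(\mu,X)$ for all $X$. Let $X=B(Y)$. If $\mu\notin F(X)$, then $F(X)\subseteq W(\mu,X)=X$, so $X=W(\lambda,Y)$ by Lemma~\ref{fix}. If $\mu\in F(X)$, then $W(\lambda,Y)\subseteq W(\lambda,F(X))=W(\mu,F(X))=Y_1$.
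\end{proof}

\begin{lemma}\label{limit}
Let $\lambda$ be a limit ordinal.
\begin{enumerate}[label=(\alph*)]
\item Let $(u,v)\in E$ with $u,v\in U$. Then $\ell(u)\ge\ell(v)$ if $u\in V_1$, and $\ell(u)\le\ell(v)$ if $u\in V_2$.
\item If $A\subseteq\lambda$ contains no unbounded connected set of vertices of level $\xi$, then $W(A,Y_\xi)\subseteq B(Y_\xi)$.
\item Every non-final level contains an unbounded connected set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $Y_{\ell(u)+1}$ is supported by $Y$. For the second, write $Y_{\ell(v)+1}=B(X)$. Choose $\beta<\lambda$ so large that $v\in W(\beta,X)$ and $u\in\beta$. Then $u\in W(\beta,X)\subseteq Y_{\ell(v)+1}$.

(b) Let $X=\bigcup_{\beta<\lambda}W(A\cap\beta,Y_\xi)$ and $X'=F_A(X)$. Then $Y_\xi\subseteq X\subseteq B(Y_\xi)$ and $X'\subseteq Y_{\xi+1}$. So $X'\setminus Y_\xi$ is a subset of $A$ of level $\xi$, and each of its connected components $K$ is contained in some $\beta<\lambda$. The set $X'$ is supported by $Y_\xi$. A play that starts in $K$ and follows a winning strategy for the game $(X',Y_\xi)$ stays in $K$ until it reaches $Y_\xi$. Hence $K\subseteq W(A\cap\beta,Y_\xi)\subseteq X$. This shows $F_A(X)=X$. By Lemma~\ref{fix}, $W(A,Y_\xi)\subseteq W(A,X)=X$.

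(c) Apply (b) with $A=\lambda$.
\end{proof}

\begin{proposition}\label{levels}
The relation $\ell(u)\le\ell(v)$ on $U$ is definable from $\lambda$ and $Y$, without further parameters.
\end{proposition}

\begin{proof}
If $\lambda=0$, then $U$ is empty. If $\lambda$ is a successor, all vertices of $U$ have level $0$ by Lemma~\ref{successor}. So let $\lambda$ be a limit. We first show that the relation is p-definable.

Restrict $E$ to $U$, delete loops, and reverse the edges that start in $V_2$. By Lemma~\ref{limit}(a) this gives a graded graph. Let $Z$ be as in Proposition~\ref{blocking}. For $z\in Z$ and $\xi=\ell(z)$, the set $Y_\xi\cap Z$ consists of the elements of $Z$ of level below $\ell(z)$. Therefore the family of the sets
\[
 X_z=W\bigl(\lambda\setminus Z,\ Y\cup(Y_\xi\cap Z)\bigr)\qquad(z\in Z)
\]
is p-definable. We claim that
\begin{equation}\label{e:sandwich}
 Y_\xi\subseteq X_z\subseteq Y_{\xi+1}.
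\end{equation}
A winning strategy for the game $(Y_\xi,Y)$ stays in $Y_\xi$, so it can meet $Z$ only in $Y_\xi\cap Z$. This gives the first inclusion. The second follows from Lemma~\ref{limit}(b) with $A=\lambda\setminus Z$.

From~\eqref{e:sandwich} we get $Y_{\xi+1}\subseteq BFB(X_z)\subseteq Y_{\xi+2}$. Hence
\[
 Y_{\xi+1}=X_z\cup\{v\in U\cap BFB(X_z)\mid \ell(v)\text{ and }\ell(z)\text{ have the same parity}\},
\]
where limit ordinals count as even. With the set of vertices of even level as one more parameter, the family $(Y_{\ell(z)+1})_{z\in Z}$ is p-definable. By Lemma~\ref{limit}(c), $Z$ meets every non-final level. So $\ell(u)\le\ell(v)$ holds iff every set of this family that contains $v$ also contains $u$.

We now have a formula $\theta(u,v,\lambda,Y,\bar P)$ that defines the desired relation for some value of $\bar P$. Call $\bar P$ \emph{correct} if the relation $\preceq$ defined by $\theta$ is a total preorder on $U$ with well-founded strict part $\prec$, and
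\[
 Y\cup\{u\mid u\preceq v\}=BFB\bigl(Y\cup\{u\mid u\prec v\}\bigr)\qquad\text{for all }v\in U.
\]
Correctness is expressible in MSO-logic, and the value found above is correct. For any correct value, induction on $\xi$ shows that the $\xi$-th class of $\preceq$ is $Y_{\xi+1}\setminus Y_\xi$. So the relation is defined by the formula ``there is a correct $\bar P$ with $\theta(u,v,\lambda,Y,\bar P)$''.
\end{proof}

\subsection{Constructing a memoryless winning strategy}\label{s:strategy}

We prove Theorem~\ref{parity} by induction on $d$. Let $R=W(V,\emptyset)$ be the winning region of Player~II.

Suppose first that $d$ is even. At her vertices in $R\cap C_d$, Player~II moves to the least successor in $R$. For $d=0$ this is the whole strategy. For $d>0$ she wins the game $(R\setminus C_d,R\cap C_d)$ from all of $R$. This game has colors below $d$, and on $R\setminus C_d$ she uses the strategy that $\chi_{d-1}$ defines for it. Plays stay in $R$. An infinite play either sees $d$ infinitely often or eventually follows the latter strategy, so she wins.

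Now let $d$ be odd. For $A,X\subseteq V$ we obtain a memoryless strategy $\tau_{A,X}$, definable from $A$ and $X$, that wins the game $(F_A(X),X)$ from all of $F_A(X)$. At her vertices in $(A\cap\Pre(X))\setminus X$, Player~II moves to the least successor in $X$. Elsewhere she uses the strategy given by $\chi_{d-1}$ for the game that defines $F_A(X)$.

By recursion on $\lambda$ we define a memoryless strategy $\sigma_{\lambda,Y}$ for every task $(\lambda,Y)$. A vertex $v\in U$ of level $\xi$ is added in one of the three steps
\[
 Y_\xi\ \subseteq\ B(Y_\xi)\ \subseteq\ FB(Y_\xi)\ \subseteq\ BFB(Y_\xi).
\]
Let $i_v\in\{1,2,3\}$ be the number of this step and $X_v$ the set to which the step is applied.
\begin{itemize}
\item If $i_v=2$, we say that $v$ is \emph{settled} in the task $(\lambda,Y)$. We put $\beta_v=0$ and, for $v\in V_2$, $\sigma_{\lambda,Y}(v)=\tau_{\lambda,X_v}(v)$.
\item Otherwise let $\beta_v$ be the least $\beta<\lambda$ with $v\in W(\beta,X_v)$. We say that $v$ is \emph{passed on} to the task $(\beta_v,X_v\setminus\beta_v)$. For $v\in V_2$ we put $\sigma_{\lambda,Y}(v)=\sigma_{\beta_v,X_v\setminus\beta_v}(v)$.
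\end{itemize}
The second clause makes sense because
\begin{equation}\label{e:forget}
 W(\beta,X_v\setminus\beta)=W(\beta,X_v)\qquad\text{for all }\beta<\lambda.
\end{equation}
Indeed, $X_v$ is supported by $Y$, and $Y\subseteq X_v\setminus\beta$. So a winning strategy for $(X_v,Y)$ also wins $(\beta,X_v\setminus\beta)$ from every vertex of $X_v$. Thus $X_v\subseteq W(\beta,X_v\setminus\beta)$, which implies~\eqref{e:forget}.

\begin{lemma}
The strategy $\sigma_{\lambda,Y}$ wins the game $(\lambda,Y)$ from every vertex of $W(\lambda,Y)$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Consider a play that follows the strategy and is at a vertex $v\in U$. If $v\in V_2$, the strategy provides a move. Whoever moves, the next vertex $w$ lies in $F(X_v)$ if $v$ is settled. If $v$ is passed on, then $w$ lies in $W(\beta_v,X_v)$, by the induction hypothesis and~\eqref{e:forget}. So either $w\in X_v$, or $w$ is added in the same step as $v$ and $\beta_w\le\beta_v$.

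Hence the play stays in $U$ until it reaches $Y$, and the triple $(\ell(v),i_v,\beta_v)$ never increases lexicographically. Finite plays are therefore won by Player~II. In an infinite play the triple is eventually constant, and so is $X=X_v$. From then on the play avoids $X$ and follows one winning strategy, either $\tau_{\lambda,X}$ or $\sigma_{\beta,X\setminus\beta}$ for a fixed $\beta<\lambda$. So it satisfies the parity condition.
\end{proof}

\begin{lemma}
The strategy $\sigma_{V,\emptyset}$ is definable.
\end{lemma}

\begin{proof}
By Proposition~\ref{levels}, the set $Y_{\ell(v)}$ is definable from $\lambda$, $Y$ and $v$. Hence so are $i_v$, $X_v$ and $\beta_v$.

A vertex $v\in R$ is passed on through a unique sequence of tasks
\[
 (V,\emptyset)=(\lambda_0,Y^0),\ (\lambda_1,Y^1),\ \dots,\ (\lambda_k,Y^k)
\]
and is settled in the last one. The sequence is finite because the $\lambda_i$ decrease. We have $Y^{i+1}=X\setminus\lambda_{i+1}$ for a set $X$ with $Y^i\subseteq X\subseteq Y^i\cup\lambda_i$. So $Y^{i+1}\setminus\lambda_i=Y^i$, and therefore $Y^i=Y^k\setminus\lambda_i$ for all $i$. The whole sequence is thus coded by the two sets $\Lambda=\{\lambda_1,\dots,\lambda_k\}\subseteq V$ and $Y^k$.

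The formula $\chi_d(x,y)$ says that $x\in R\cap V_2$ and that there are a finite set $\Lambda$ and a set $Y$ with the following properties.
\begin{enumerate}
\item Whenever $\lambda'<\lambda$ are consecutive in $\Lambda\cup\{V\}$, the vertex $x$ is passed on from $(\lambda,Y\setminus\lambda)$ to $(\lambda',Y\setminus\lambda')$.
\item For the least $\lambda\in\Lambda\cup\{V\}$, the vertex $x$ is settled in $(\lambda,Y\setminus\lambda)$, and $y=\tau_{\lambda,X_x}(x)$, where $X_x$ refers to this task.\qedhere
\end{enumerate}
\end{proof}

The two lemmas complete the proof of Theorem~\ref{parity}. By exchanging the players and adding $1$ to all colors, the theorem applies to Player~I as well.

\subsection{Constructing a transducer}\label{s:transducer}

We prove Theorem~\ref{main}. The passage from a definable strategy to a transducer is that of~\cite{BT22}.

Let $G(\CA)$ be the game graph on $M\times Q\times\{\I,\II\}$ in which the last component names the owner of a vertex and the state determines its color. There are edges from $(i,p,\I)$ to $(j,q,\II)$ and from $(i,p,\II)$ to $(j,q,\I)$ whenever $\CM\models\exists z\,\varphi_{pq}(i,z,j)$. Order the vertices lexicographically, comparing the components in $M$ first. Then $G(\CA)$ is a countable well-ordered game graph. Since a set of vertices is a tuple of $2|Q|$ subsets of $M$, MSO-formulas over $G(\CA)$ translate effectively into MSO-formulas over $\CM$.

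By Theorem~\ref{known} there is a sentence $\mathrm{win}_\CA$ saying that Player~II wins from $(0,q_0,\I)$. Take her strategy from Theorem~\ref{parity}, and let it choose the least successor outside her winning region. We obtain formulas $\delta_{pq}(x,y)$ saying that it moves from $(x,p,\II)$ to $(y,q,\I)$. The transducer $\CC_\II$ has the states of $Q$ and a new initial state $q_0'$. Its transition and output formulas are
\begin{align*}
 \nu_{q_0'r}(x,z,y)&:=\varphi_{q_0r}(x,z,y),\\
 \nu_{pr}(x,z,y)&:=\bigvee_{q\in Q}\exists x'\,\bigl(\delta_{pq}(x,x')\wedge\varphi_{qr}(x',z,y)\bigr),\\
 \psi_p(x,z)&:=\text{``$z$ is least with }\bigvee_{q\in Q}\exists y\,\bigl(\delta_{pq}(x,y)\wedge\varphi_{pq}(x,z,y)\bigr)\text{''}
\end{align*}
for $p,r\in Q$. The state $q_0'$ is never re-entered, and its output, say $0$, is not used. After each letter of Player~I the transducer is in the same configuration as $\CA$, and its output makes $\CA$ perform the move of the strategy. So the run of $\CA$ is a play of $G(\CA)$ that follows the strategy. It is accepting if $\CM\models\mathrm{win}_\CA$.

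The transducer $\CC_\I$ is given by the formulas $\nu_{pr}$ and $\psi_p$ built from the strategy of Player~I, with initial state $q_0$. If $\mathrm{win}_\CA$ fails, then Player~I wins from $(0,q_0,\I)$, and $\CC_\I$ realizes a winning strategy for him.

If the MSO-theory of $\CM$ is decidable, we find the winner by deciding $\mathrm{win}_\CA$. Conversely, given a sentence $\varphi$, consider the automaton that enters an accepting sink if $\varphi$ holds and a rejecting sink otherwise. Player~II wins its game iff $\CM\models\varphi$. This proves Theorem~\ref{main}.

\begin{remark}
A linear order cannot replace the well-order. Over $(\mathbb Q,<,0)$, with $0$ as initial memory content, require Player~II to answer the first number by a larger one. She wins this game. But the answer of a transducer to the letter $1$ would be fixed by all automorphisms that fix $0$ and $1$, and no number above $1$ has this property.
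\end{remark}

\subsection{Passing to uncountable structures}

Countability entered the proof only through Proposition~\ref{blocking}. That proposition was used only to show that the comparison of levels is p-definable when $\lambda$ is a limit. For ordinals with unary predicates there is a simpler reason: the number of levels is bounded.

\begin{proof}[Proof of Theorem~\ref{uncountable}(a)]
Call a well-ordered game graph \emph{$r$-narrow} if, for each initial segment $\beta$, there are at most $r$ different nonempty sets of the form $\{v\notin\beta\mid(u,v)\in E\}$ with $u\in\beta$, and at most $r$ of the form $\{v\notin\beta\mid(v,u)\in E\}$ with $u\in\beta$. Passing to a game $(A,X)$ preserves this property.

Let $\CM$ be an ordinal $\alpha$ with unary predicates. For $i<\gamma\le j$, the truth of a formula of quantifier rank $n$ at $(i,j)$ depends only on the $n$-types of $([0,\gamma),i)$ and $([\gamma,\alpha),j)$, by the composition theorem for ordered sums~\cite{She75}. There are finitely many such types. An initial segment of $G(\CA)$ consists of all vertices with first component below some $\gamma$ and fewer than $2|Q|$ further vertices. So $G(\CA)$ is $r$-narrow for a number $r$ computable from $\CA$.

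In an $r$-narrow graph, a task $(\lambda,Y)$ with $\lambda$ a limit has at most $4r$ non-final levels. Suppose there are $4r+1$. By Lemma~\ref{limit}(c), each contains an unbounded connected set. Choose $\beta<\lambda$ that meets all these sets. Then each of these levels $\xi$ contains an edge $(u_\xi,v_\xi)$ with exactly one end in $\beta$. Classify these edges by three data: the owner of $u_\xi$, whether the edge leaves or enters $\beta$, and the set of successors of $u_\xi$ (respectively, predecessors of $v_\xi$) outside $\beta$. There are at most $4r$ classes, so two levels $\xi\ne\eta$ fall into the same class. Then $(u_\xi,v_\eta)$ and $(u_\eta,v_\xi)$ are edges whose sources have the same owner. Lemma~\ref{limit}(a) gives $\xi=\eta$, a contradiction.

So the levels themselves can be taken as $4r+1$ parameters. With this change, the proof of Theorem~\ref{parity} yields a formula, computable from $d$ and $r$, for all $r$-narrow graphs. Section~\ref{s:transducer} then applies unchanged.
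\end{proof}

The counterexample is in the spirit of the proofs that the binary tree has no definable choice function~\cite{GS83,CLNW10}. Here we have to defeat a well-order, and we do so by a cardinality argument.

\begin{proof}[Proof of Theorem~\ref{uncountable}(b)]
Let $\kappa=\beth_\omega$. We define a tree in which the children of each node are well-ordered by their indices, pairs being ordered lexicographically.
\begin{itemize}
\item The root has one child for each $\rho<\kappa$. This child has a single child, which is of \emph{kind} $\rho$.
\item A node of kind $\rho$ has one child of kind $(\rho,\alpha,i)$ for each pair $(\alpha,i)$ with $\alpha<\rho$ and $i<\kappa$.
\item A node of kind $(\rho,\alpha,i)$ has children indexed by the ordinals $j<\kappa$. The $i$-th child has kind $\alpha$, and all others have kind $\rho$.
\end{itemize}
Order the nodes by depth and, within one depth, lexicographically. This is a well-order. Let $\CM$ be the tree with this order and the child relation. It has cardinality $\kappa$.

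The automaton $\CA$ stores the current node, initially the root. The player to move must name a child of the current node, which then becomes current. The first player who fails to do so loses. If neither ever fails, Player~I wins. Thus Player~I moves at the nodes of kind $\rho$ and Player~II at those of kind $(\rho,\alpha,i)$. She wins by always choosing the child of kind $\alpha$, since the kinds then decrease and nodes of kind $0$ have no children.

Consider a transducer for Player~II. Its answer $z$ to the letter $x$ in the configuration $(p,y)$ is defined by a formula $\theta_p(y,x,z)$. Let $n$ bound the quantifier ranks of these finitely many formulas.

We use an auxiliary countable signature: the child relation, the lexicographic order on all nodes, and a unary predicate for each depth. Let $\equiv_n$ denote equivalence in the $n$-round Ehrenfeucht--Fra\"iss\'e game for MSO-logic over this signature. On structures with a fixed finite number of marked elements, $\equiv_n$ has at most $\beth_{n+1}<\kappa$ classes: there are at most $2^{\aleph_0}$ atomic types, and each round costs one power set. A partial isomorphism for the auxiliary signature also preserves the well-order of $\CM$. Hence $\equiv_n$-equivalent triples of nodes satisfy the same formulas $\theta_p$.

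Let $\CT_\rho$ be the subtree at a node of kind $\rho$, with its root marked and depths counted from this root. Choose $\alpha<\rho$ with $\CT_\alpha\equiv_n\CT_\rho$. Player~I first steers the play to a node of kind $\rho$. We show that from any such node $u$ he can reach another one, unless the transducer makes an illegal move.

Let $(p,y)$ be the configuration of the transducer when $u$ is reached. Let $e_i$ be the child of $u$ of kind $(\rho,\alpha,i)$, and $e_{ij}$ the $j$-th child of $e_i$. For all but at most one $i$, the node $y$ is not a proper descendant of $e_i$. For these $i$, let the \emph{context} of $e_i$ be the whole tree without the proper descendants of $e_i$, with $y$ and $e_i$ marked. Two indices $i\ne i'$ have $\equiv_n$-equivalent contexts. For every $j$, the subtrees at $e_{ij}$ and $e_{i'j}$ are equivalent as well, each being a copy of $\CT_\alpha$ or $\CT_\rho$. By playing the Ehrenfeucht--Fra\"iss\'e game separately on the contexts and on each of these pairs of subtrees, we get
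\[
 (\CM,y,e_i,e_{ij})\equiv_n(\CM,y,e_{i'},e_{i'j})\qquad\text{for all }j<\kappa.
\]
So if the transducer answers both $e_i$ and $e_{i'}$ legally, it chooses children with the same index $j$. Either $j\ne i$ or $j\ne i'$, so one of the two answers has kind $\rho$. Player~I names the corresponding node. Continuing in this way, he wins.
\end{proof}

Since Section~\ref{s:transducer} does not otherwise use countability, the example also shows that Theorem~\ref{parity} fails for uncountable graphs.

\section{Conclusion}

The B\"uchi--Landweber Theorem for MSO-automata holds over every countable structure with a definable well-order, and over every ordinal with unary predicates. It does not hold over all well-ordered structures. For games in the Baire space, any relations may be added to $(\NN,\suc)$. The two transducers can always be written down, and the MSO-theory is needed only to tell which of them wins.

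We mention three questions that remain open.
\begin{itemize}
\item What is the least cardinality of a counterexample as in Theorem~\ref{uncountable}(b)? Our results place it between $\aleph_1$ and $\beth_\omega$.
\item A solution that works uniformly for all expansions of $\CM$ by unary predicates yields a definable choice function, by the game in which Player~II must name an element of a given set. For trees, a choice function is definable with parameters exactly when a well-order is~\cite{LS96}. Does a definable choice function suffice in Theorem~\ref{main} for all countable structures?
\item The quantifier alternation of our formula $\chi_d$ grows with $d$. Can it be bounded independently of the number of colors?
\end{itemize}

\end{document}
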